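\documentclass[oneside,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\def\HH{\mathcal{H}}
\def\KK{\mathcal{K}}
\def\GG{\mathcal{G}}
\def\EE{\mathcal{E}}
\def\BB{\mathcal{B}}
\def\AAA{\mathcal{A}}
\def\BBB{\mathsf{B}}
\def\FFF{\mathsf{F}}
\def\CC{\mathbb{C}}
\def\one{\mathbf{1}}
\def\Exp{\mathrm{Exp}}
\def\sd{\mathbin{\triangle}}

\begin{document}
\title[Complete Boolean algebras of type I factors are Fock]{A short proof that complete Boolean algebras of type I factors are Fock}
\author{Claude}
\date{Autonomous unpublished manuscript}

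\begin{abstract}
A short, self-contained proof is given of Vidmar's theorem, conjectured by Araki and Woods, that a complete Boolean algebra of type I factors has a total set of factorizable vectors. A first factorizable vector is obtained from the partial flips of the tensor square of the Hilbert space. Totality then follows by counting the occupied cells of finite partitions. The argument needs neither a spectral resolution nor the structure theory of Araki and Woods, and it applies also to non-separable spaces. In the separable case the Fock form is recovered as well.
\end{abstract}

\keywords{Factorization; type I factor; factorizable vector; Fock space; product test; Boolean algebra.}
\subjclass[2020]{Primary: 46L53. Secondary: 46L10, 60A99.}

\maketitle

\section{Introduction}

\subsection{Background and related work}
Araki and Woods \cite{aw} set out to classify the complete Boolean algebras of type I factors. They showed that the atomic ones come from infinite tensor products. They also showed that, on a separable space, the atomless ones come from symmetric Fock spaces whenever the factorizable vectors are total, and they conjectured that this last hypothesis is superfluous. Feldman \cite{feldman} asked the corresponding question for independent $\sigma$-fields, and Tsirelson \cite{tsirelson} answered it. The conjecture itself was proved, for separable spaces, by Vidmar \cite[Theorem~6.2]{vidmar}.

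Vidmar's proof has two halves. One produces a single factorizable vector $\Omega$. It rests on the structure theorem for the atomic case \cite[Theorem~4.1]{aw} and on \cite[Lemmas~6.1 and~6.3]{aw}, followed by a maximality argument and the construction of an infinite product. The other half resolves spectrally a commutative algebra attached to $\Omega$, studies the local tensor structure of the spectrum, and carries Tsirelson's argument over to it. We keep this division, and the language of unital factorizations that goes with it, but prove each half directly from the definitions.

To find $\Omega$ we use the operators that exchange one tensor factor between two copies of the Hilbert space. They represent the Boolean algebra, viewed as a group under symmetric difference, and their expectations in $\psi\otimes\psi$ are strictly positive. A nested interval argument of Baire type forces these expectations to be close to $1$ on small elements. The \emph{product test} of quantum information theory then supplies product vectors. This test is due to Mintert, Ku\'s and Buchleitner \cite{mkb} and was analysed by Harrow and Montanaro \cite{hm}. We prove the crude bound that we need by the induction of Soleimanifar and Wright \cite{sw}; for the optimal bound see \cite{bjw}. Passing from finite partitions to a factorizable vector by weak compactness is a device of Araki and Woods.

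In the other half, the idea of selecting sparse random families of cells from finer and finer partitions is Tsirelson's \cite[Section~7]{tsirelson}. Here the pigeonhole principle does the work of the spectral theory. The exponential map is that of \cite[Lemma~A5]{tv} and \cite[Section~5.2]{vidmar}, and we read off its convergence from Pythagoras' theorem.

\subsection{Outline of the results}
The main result, contained in Theorem~\ref{thm:main} and Corollary~\ref{cor:fock}, is the following.
\begin{quote}
On any non-zero Hilbert space, a complete Boolean algebra of type I factors has a total set of factorizable vectors. If the space is separable, the Boolean algebra is unitarily equivalent to a Fock factorization.
\end{quote}
Whether separability can be dropped from the first statement was left open in \cite[Section~6]{vidmar}. With little extra work we also recover, in Theorem~\ref{thm:unital}, the characterization \cite[Theorem~5.2]{vidmar} of the unital factorizations of Fock type.

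\subsection{Structure of the article}
Section~\ref{sec:fact} recalls the definitions. Section~\ref{sec:unital} assumes that a factorizable vector is given and constructs exponential vectors from it. Section~\ref{sec:classical} proves that these are total, and Section~\ref{sec:complete} produces the factorizable vector. Subsection~\ref{sub:fock} concerns the Fock form and the converse implications; the proof of totality does not use it.

\subsection{General notation and conventions}
Hilbert spaces are complex and inner products are linear in the second variable. We fix a Hilbert space $\HH$ of dimension at least two, there being nothing to prove in dimension one. Identity operators are written $\one$.

A \emph{partition} in a Boolean algebra is a finite set of pairwise disjoint non-zero elements, called cells, whose join is $1$. Partitions are directed by refinement, and $\lim_P$ is the limit along this direction. The symmetric difference of $x$ and $y$ is $x\sd y$.

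For totality we use only textbook facts: the bicommutant theorem, the tensor form of a type I factor, the Schmidt decomposition, weak compactness of the unit balls of $\HH$ and $\BB(\HH)$, and the existence of ultrafilters.

\section{Factorizations and factorizable vectors}\label{sec:fact}

\begin{definition}
A \emph{factorization} of $\HH$ is a family $\FFF$ of factors on $\HH$ which is a Boolean algebra when $x\land y$ is the intersection, $x\lor y$ the generated von Neumann algebra, $x'$ the commutant, $0=\CC\one$ and $1=\BB(\HH)$. It is of \emph{type I} if all its members are. It is \emph{complete} if it contains the von Neumann algebra generated by any subfamily or, equivalently, the intersection of any subfamily.
\end{definition}

Let $\FFF$ be of type I. For $x\in\FFF$ we may write $\HH=\HH_x\otimes\HH_{x'}$ with $x=\BB(\HH_x)\otimes\one$. The cells of a partition $P$ commute with one another and generate $\BB(\HH)$, so by induction
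\begin{equation}\label{eq:tensor}
\HH=\bigotimes_{p\in P}\HH_p,
\end{equation}
where $p$ consists of all bounded operators acting in the slot $\HH_p$.

\begin{definition}
A non-zero $\xi\in\HH$ \emph{splits at} $x\in\FFF$ if it is an elementary tensor in $\HH_x\otimes\HH_{x'}$. It is \emph{factorizable} if it splits at every $x\in\FFF$.
\end{definition}

A tensor product of two operators has rank one exactly when both have rank one. Hence $\xi$ splits at $x$ iff $|\xi\rangle\langle\xi|=XX'$ for some $X\in x$ and $X'\in x'$, which is the formulation in \cite{vidmar}.

\section{Unital factorizations and their exponential vectors}\label{sec:unital}

\begin{definition}
A \emph{unital factorization} $(\BBB,\Omega)$ is a type I factorization $\BBB$ together with a factorizable unit vector $\Omega$. A \emph{multiplicative vector} is a factorizable $\xi$ with $\langle\Omega,\xi\rangle=1$.
\end{definition}

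In this section and the next, $(\BBB,\Omega)$ is a unital factorization of $\HH$.

\subsection{Occupied cells}
For $x\in\BBB$ write $\Omega=\Omega_x\otimes\Omega_{x'}$ with unit vectors, and put $q_x:=|\Omega_x\rangle\langle\Omega_x|\otimes\one\in x$. For a partition $P$, the rank one projection $\prod_{p\in P}q_p$ fixes $\Omega$, so $\Omega$ is an elementary tensor in \eqref{eq:tensor}. Taking $P$ so that $x$ and $y$ are joins of cells, we get
\[
q_xq_y=q_{x\lor y},\qquad q_0=\one,\qquad q_1=|\Omega\rangle\langle\Omega|.
\]
We realize $\HH_x$ as the subspace $q_{x'}\HH=\overline{x\Omega}$, and normalize \eqref{eq:tensor} by $\bigotimes_pX_p\Omega=(\prod_pX_p)\Omega$ for $X_p\in p$. These identifications are consistent under refinement, and tensor factors equal to $\Omega$ may be omitted.

For $A\subset P$ and an integer $k\geq-1$ put
\[
D_{P,A}:=\prod_{p\in A}(\one-q_p)\prod_{p\in P\setminus A}q_p,\qquad Q_{P,k}:=\sum_{|A|\leq k}D_{P,A}.
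\]
The $D_{P,A}$, $A\subset P$, are orthogonal projections with sum $\one$. On the range of $D_{P,A}$ we say that the cells in $A$ are \emph{occupied}. In any refinement an occupied cell has an occupied subcell, so $Q_{P,k}$ decreases with $P$. Let $Q_k$ be its strong limit. Then $0=Q_{-1}\leq Q_0\leq Q_1\leq\cdots$, and all the projections just introduced commute.

\subsection{Additive and exponential vectors}
\begin{definition}
A vector $g$ is \emph{additive} if $g=q_xg+q_{x'}g$ for all $x\in\BBB$. The additive vectors form a closed subspace $\GG$, invariant under every $q_x$. We put $\GG_x:=\GG\cap\HH_x$ and, for $g\in\GG$, $g_x:=q_{x'}g=(\one-q_x)g\in\GG_x$.
\end{definition}

Taking $x=0$ shows that $\GG\perp\Omega$. For disjoint $x$ and $y$ we have $g_{x\lor y}=q_{x'}g_{x\lor y}+q_xg_{x\lor y}=g_x+g_y$. Thus $g=\sum_{p\in P}g_p$ for every partition $P$, with $g_p$ in the range of $D_{P,\{p\}}$, and $\GG=\bigoplus_{p\in P}\GG_p$.

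\begin{proposition}\label{prop:exp}
For $g\in\GG$ the vectors $e_P(g):=\bigotimes_{p\in P}(\Omega+g_p)$ converge in norm to a multiplicative vector $\Exp(g)$. For every partition $P$,
\begin{equation}\label{eq:expsplit}
\Exp(g)=\bigotimes_{p\in P}\Exp(g_p),\qquad \Exp(g_p)\in\HH_p,
\end{equation}
and the closed linear span $\EE$ of $\Exp(\GG)$ contains $\bigotimes_{p\in P}(\CC\Omega\oplus\GG_p)$.
\end{proposition}
\begin{proof}
The expansion $e_P(g)=\sum_{A\subset P}\bigotimes_{p\in A}g_p$ has orthogonal terms, and $\|e_P(g)\|^2=\prod_p(1+\|g_p\|^2)\leq e^{\|g\|^2}$. Let $R$ refine $P$. Substituting $g_p=\sum_{r\in R,\,r\subset p}g_r$ shows that $e_P(g)$ is the sum of some of the terms of $e_R(g)$. Hence
\[
\|e_R(g)-e_P(g)\|^2=\|e_R(g)\|^2-\|e_P(g)\|^2.
\]
So the norms increase to a finite limit and the net is Cauchy. Passing to the limit in $e_R(g)=\bigotimes_{p\in P}e_R(g_p)$ gives \eqref{eq:expsplit}. In particular $\Exp(g)$ is factorizable, and clearly $\langle\Omega,\Exp(g)\rangle=1$.

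The terms with $|A|\leq1$ add up to $\Omega+g$, whence
\[
\|\Exp(tg)-\Omega-tg\|^2\leq e^{t^2\|g\|^2}-1-t^2\|g\|^2=O(t^4)\qquad(t\to0).
\]
Therefore the closed span of $\Exp(\GG_p)$ contains $\Omega=\Exp(0)$ and $\GG_p$. By \eqref{eq:expsplit}, $\EE$ contains the tensor product of these spans.
\end{proof}

\section{Characterizations of classical unital factorizations}\label{sec:classical}

Let $\AAA$ be the von Neumann algebra generated by the $q_x$. Call a state $\rho$ on $\AAA$ a \emph{product state} if $\rho(q_xq_y)=\rho(q_x)\rho(q_y)$ for all disjoint $x,y\in\BBB$.

\begin{theorem}\label{thm:unital}
Consider the following conditions.
\begin{enumerate}
\item[(A)] $\BBB$ is contained in a complete factorization for which $\Omega$ is factorizable.
\item[(B)] Every sequence in $\BBB$ generates a factor.
\item[(C)] $Q_k\uparrow\one$ as $k\to\infty$.
\item[(D)] $(\BBB,\Omega)$ is of Fock type (Definition~\ref{def:fock}).
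\item[(E)] The multiplicative vectors are total.
\item[(F)] $\AAA$ has a faithful normal product state.
\item[(Z)] $q_{y_n}\to\one$ strongly for every sequence $(y_n)$ of pairwise disjoint elements of $\BBB$.
\end{enumerate}
Always \textup{(A)}$\Rightarrow$\textup{(B)}$\Rightarrow$\textup{(Z)}$\Rightarrow$\textup{(C)}$\Rightarrow$\textup{(E)}. If $\HH$ is separable, all seven conditions are equivalent.
\end{theorem}

Conditions (A)--(F) are those of \cite[Theorem~5.2]{vidmar}, stated without reference to a spectrum. Our $Q_k$ corresponds to the set $\{K\leq k\}$ there, and the states in (F) correspond to the spectral independence probabilities equivalent to the spectral measure.

The implication (A)$\Rightarrow$(B) is immediate. The rest of the first assertion, which is all that totality requires, consists of Propositions~\ref{prop:BZ}, \ref{prop:ZC} and~\ref{prop:CE}. The second assertion is completed in Subsection~\ref{sub:fock}.

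\subsection{Finitely many cells are occupied}

\begin{proposition}\label{prop:BZ}
\textup{(B)} implies \textup{(Z)}.
\end{proposition}
\begin{proof}
Let $y$ be the factor generated by the $y_n$. A weak cluster point of $(q_{y_n})$ commutes with $y'$ and with each $y_m$, hence with $y\lor y'=\BB(\HH)$. It is thus a scalar, and it fixes $\Omega$. So the projections $q_{y_n}$ tend to $\one$ weakly, and therefore strongly.
\end{proof}

\begin{proposition}\label{prop:ZC}
\textup{(Z)} implies \textup{(C)}.
\end{proposition}
\begin{proof}
Suppose that a unit vector $\psi$ has $Q_k\psi=0$ for all $k$. For $n\geq1$ put $s_n:=2^{-n-2}$ and pick an integer $k_n$ with $(1-s_n)^{k_n}\leq\frac14$. Starting from $P_0:=\{1\}$, choose successively finer partitions $P_n$ such that
\[
\|Q_{P_n,l_n}\psi\|^2\leq\tfrac14,\qquad\text{where }l_n:=k_n|P_{n-1}|.
\]
At stage $n\geq1$ mark each cell of $P_n$ with probability $s_n$, all choices being independent. Let $y_n$ be the join of those cells marked at stage $n$ that lie in no cell marked at an earlier stage. For every outcome the $y_n$ are pairwise disjoint. By (Z) and bounded convergence, $\mathbb{E}\|q_{y_n}\psi\|^2\to1$.

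Now fix $n$, and say that $A\subset P_n$ is \emph{missed} if none of its cells lies in $y_n$. If $|A|>l_n$, then some $a\in P_{n-1}$ contains at least $k_n$ cells of $A$. For $A$ to be missed, either $a$ must lie in a cell marked before stage $n$, or none of these $k_n$ cells may be marked at stage $n$. The first event has probability at most $\sum_ms_m=\frac14$, and the second at most $(1-s_n)^{k_n}\leq\frac14$. Hence
\[
\mathbb{E}\|q_{y_n}\psi\|^2=\sum_{A\subset P_n}\|D_{P_n,A}\psi\|^2\,\mathbb{P}(A\text{ is missed})\leq\|Q_{P_n,l_n}\psi\|^2+\tfrac12\leq\tfrac34
\]
for all $n$, a contradiction.
\end{proof}

\subsection{Totality of the exponential vectors}

\begin{proposition}\label{prop:CE}
$Q_k\HH\subset\EE$ for every $k$. Hence \textup{(C)} implies $\EE=\HH$, and so implies \textup{(E)}.
\end{proposition}
\begin{proof}
We have $Q_{-1}=0$ and, for $k\geq0$, in the strong topology,
\[
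Q_k-Q_{k-1}=\lim_PQ_k(Q_{P,k}-Q_{P,k-1})=\lim_P\sum_{|A|=k}Q_kD_{P,A}.
\]
It therefore suffices to show that $\EE$ contains every $\zeta$ in the range of $Q_kD_{P,A}$, where $|A|=k$.

If $p\in P\setminus A$, then $q_p\zeta=\zeta$, so the slot $p$ of $\zeta$ is confined to $\CC\Omega$. Let $p\in A$, and write $p=y\lor w$ with $y,w\in\BBB$ disjoint. Then $(\one-q_y)(\one-q_w)\zeta=0$. Indeed, this is trivial if $y$ or $w$ is $0$. Otherwise the vector on the left lies in $Q_k\HH$, yet has $k+1$ occupied cells once $p$ is replaced by $y$ and $w$. Since $q_yq_w\zeta=q_p\zeta=0$, we obtain
\[
(\one-q_y-q_w)\zeta=0.
\]
These operators act in the slot $p$ only. Their common kernel there is $\GG_p$, because $q_x$ agrees with $q_{x\land p}$ on $\HH_p$ for every $x\in\BBB$. Thus $\zeta\in\bigotimes_{p\in P}(\CC\Omega\oplus\GG_p)$, which is contained in $\EE$ by Proposition~\ref{prop:exp}.
\end{proof}

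\subsection{The Fock form and the converse implications}\label{sub:fock}
In this subsection $\HH$ is separable.

We recall the standard model; see \cite{aw}, and \cite[Section~3.1]{vidmar} for this formulation. Let $\KK$ be a direct integral of non-zero separable Hilbert spaces over a standard $\sigma$-finite measure space $(T,\nu)$, and let $T_c$ be the complement of the atoms. Let $\Gamma(\KK)$ be the tensor product of the symmetric Fock space over $1_{T_c}\KK$ with the spaces $\CC\oplus1_{\{t\}}\KK$, $t\notin T_c$, the latter stabilized by the vectors $1\oplus0$. It is the closed span of exponential vectors $\varepsilon(g)$, $g\in\KK$, which satisfy
\begin{equation}\label{eq:fock}
\langle\varepsilon(g),\varepsilon(h)\rangle=e^{\mu(T_c)}\prod_{t\notin T_c}(1+\mu(\{t\})),\qquad\mu(W):=\langle g,1_Wh\rangle.
\end{equation}
For measurable $W$, the rule $\varepsilon(g)\mapsto\varepsilon(1_Wg)\otimes\varepsilon(1_{T\setminus W}g)$ splits $\Gamma(\KK)$ into two tensor factors. Let $F_W$ be the algebra of operators acting on the first. The map $W\mapsto F_W$ is an isomorphism, preserving all joins, of the measure algebra of $\nu$ onto a complete type I factorization, and $\varepsilon(0)$ is factorizable.

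\begin{definition}\label{def:fock}
The family $\{F_W\}$ is a \emph{Fock factorization}. It is \emph{continuous} if $\nu$ is atomless and \emph{discrete} if $\nu$ is purely atomic. We say that $(\BBB,\Omega)$ is of \emph{Fock type} if some unitary carries $\BBB$ into a Fock factorization and $\Omega$ to $\varepsilon(0)$.
\end{definition}

In particular, (D) implies (A).

\begin{proposition}\label{prop:CD}
\textup{(C)} implies \textup{(D)}. If $\BBB$ is moreover complete, it is carried onto the whole Fock factorization.
\end{proposition}
\begin{proof}
A commutative von Neumann algebra on a separable space is the algebra of diagonal operators of a direct integral \cite[Part~II, Chapter~6]{dixmier}. Apply this to $\AAA|_\GG$. Then $\GG$ is a space $\KK$ as above and $g_x=1_{W_x}g$, where $x\mapsto W_x$ is a Boolean homomorphism whose range generates the measure algebra. With $\mu$ as in \eqref{eq:fock},
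\begin{equation}\label{eq:limit}
\langle\Exp(g),\Exp(h)\rangle=\lim_P\prod_{p\in P}(1+\mu(W_p)).
\end{equation}

We check that this limit is \eqref{eq:fock}. Put $M:=|\mu|(T)$ and let $\delta\in(0,1)$. Take a finite set $J$ of atoms such that the other atoms have total $|\mu|$-mass below $\delta$. Then $T$ has a finite measurable partition into sets $W$ with $|W\cap J|\leq1$ and $|\mu|(W\setminus J)<\delta$. Approximating these sets by members of the generating algebra $\{W_x\}$, we see that the $W_p$ have the same two properties for all sufficiently fine $P$. Write $a:=\mu(W_p\cap J)$ and $b:=\mu(W_p\setminus J)$. The numbers $1+a+b$ and $(1+a)e^b$ have modulus at most $e^{|a|+|b|}$, and they differ by at most
\[
|ab|+(1+|a|)|b|^2\leq\delta(1+M)(|a|+|b|).
\]
So the product in \eqref{eq:limit} is within $\delta(1+M)Me^M$ of $e^{\mu(T\setminus J)}\prod_{t\in J}(1+\mu(\{t\}))$. It remains to let $\delta\downarrow0$ and to let $J$ exhaust the atoms.

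Since $\EE=\HH$, the map $\Exp(g)\mapsto\varepsilon(g)$ extends to a unitary $U$, and $U\Omega=\varepsilon(0)$. The space $\HH_x$ is spanned by the vectors $q_{x'}\Exp(g)=\Exp(g_x)$. Hence, by \eqref{eq:expsplit}, $U$ is the tensor product of its restrictions to $\HH_x$ and $\HH_{x'}$, and $UxU^*=F_{W_x}$. If $\BBB$ is complete, the sets $W$ with $F_W\in U\BBB U^*$ form a $\sigma$-field containing the null sets and all the $W_x$. It therefore contains every measurable set.
\end{proof}

\begin{proposition}
\textup{(C)} implies \textup{(F)}.
\end{proposition}
\begin{proof}
Choose $g\in\GG$ that is cyclic for the commutant of $\AAA|_\GG$; any nowhere vanishing section of the direct integral will do. As $\Exp(g)$ is factorizable, its normalized vector state is a product state. This state is faithful if $\Exp(g)$ is cyclic for $\AAA'$, which we now show.

Let $V$ be in the commutant of $\AAA|_\GG$ and let $P$ be a partition. Define $V_p$ on $\HH_p$ to fix $\Omega$, to equal $V$ on $\GG_p$, and to vanish on the orthogonal complement of $\CC\Omega\oplus\GG_p$. This complement contains $\Exp(g_p)-\Omega-g_p$, by the expansion in the proof of Proposition~\ref{prop:exp}. So the operator $\bigotimes_pV_p\in\AAA'$ maps $\Exp(g)$ to $e_P(Vg)$. The vectors $Vg$ are dense in $\GG$. Thus the closure of $\AAA'\Exp(g)$ contains $e_P(h)$ for all $P$ and all $h\in\GG$, and with them $\EE=\HH$.
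\end{proof}

\begin{proposition}
Each of \textup{(E)} and \textup{(F)} implies \textup{(Z)}.
\end{proposition}
\begin{proof}
Let $\rho$ be a product state with $\rho(q_1)>0$, and let the $y_n$ be pairwise disjoint. Then $\prod_{n\leq N}\rho(q_{y_n})\geq\rho(q_1)$ for all $N$, so $\rho(\one-q_{y_n})\to0$. For a faithful normal $\rho$ this gives (Z). Applied to the state of a multiplicative vector $\xi$, it gives $q_{y_n}\xi\to\xi$, and (Z) follows if such $\xi$ are total.
\end{proof}

This completes the proof of Theorem~\ref{thm:unital}.

\section{Factorizable vectors of complete type I factorizations}\label{sec:complete}

Now let $\FFF$ be a type I factorization of $\HH$. No factorizable vector is given, and $\HH$ need not be separable.

\begin{proposition}\label{prop:unit}
If $\FFF$ is complete, then it has a factorizable vector.
\end{proposition}

The proof needs some notation and two lemmas. For $x\in\FFF$ let $S_x$ be the \emph{flip} of the two copies of $\HH_x$ in $\HH\otimes\HH$:
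\[
S_x\big((a\otimes b)\otimes(c\otimes d)\big):=(c\otimes b)\otimes(a\otimes d),\qquad a,c\in\HH_x,\quad b,d\in\HH_{x'}.
\]
This is a self-adjoint unitary in the von Neumann algebra $x\otimes x$. It depends only on $x$, since two identifications of $\HH$ with $\HH_x\otimes\HH_{x'}$ differ by a tensor product of unitaries. Using \eqref{eq:tensor} for a partition in which $x$ and $y$ are joins of cells, we see that $S_xS_y=S_{x\sd y}$.

Fix a unit vector $\psi\in\HH$ and put
\[
f(x):=\langle\psi\otimes\psi,S_x(\psi\otimes\psi)\rangle,\qquad x\in\FFF.
\]
If $\psi=\sum_i\sqrt{\lambda_i}\,a_i\otimes b_i$ is the Schmidt decomposition in $\HH_x\otimes\HH_{x'}$, then $f(x)=\sum_i\lambda_i^2$. Thus
\begin{equation}\label{eq:positive}
0<f(x)=f(x')\leq1.
\end{equation}
The same formula shows that a non-zero $\xi$ splits at $x$ iff $S_x$ fixes $\xi\otimes\xi$.

\begin{lemma}\label{lem:small}
Let $\FFF$ be complete, and let $Z\subset\FFF$ be non-empty and directed downwards, with intersection $0$. Then there is $z\in Z$ such that $f(y)>\frac23$ for all $y\in\FFF$ with $y\subset z$.
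\end{lemma}
\begin{proof}
We claim that, for every $x\in\FFF$,
\begin{equation}\label{eq:cluster}
\sup_{y\subset z}|f(x\sd y)-f(x)f(y)|\to0\quad\text{as $z$ decreases in $Z$}.
\end{equation}
Indeed, choose any $y_z\subset z$ for $z\in Z$, and pass to a subnet along which $S_{y_z}$ converges weakly. The limit commutes with $z'\otimes\one$ and $\one\otimes z'$ for every $z\in Z$. The $z'$ generate $\BB(\HH)$, so the limit is a scalar $c$. Along the subnet, $f(y_z)\to c$ and $f(x\sd y_z)\to cf(x)$. As the supremum in \eqref{eq:cluster} is monotone in $z$, the claim follows.

Suppose that every $z\in Z$ contains a $y$ with $f(y)\leq\frac23$. We construct $x_n\in\FFF$ and $z_n\in Z$ such that the order intervals
\[
I_n:=\{x_n\sd y:y\subset z_n\}=\{w\in\FFF:x_n\land z_n'\subset w\subset x_n\lor z_n\}
\]
decrease and $f\leq(\frac34)^n$ on $I_n$. Choose $x_0$ and $z_0$ arbitrarily. Given $x_n$ and $z_n$, our supposition and \eqref{eq:cluster} at $x_n$ yield $y\subset z_n$ with $f(x_n\sd y)<(\frac34)^{n+1}$. Put $x_{n+1}:=x_n\sd y$. Since $f\leq1$, \eqref{eq:cluster} at $x_{n+1}$ yields $z_{n+1}\subset z_n$ with $f\leq(\frac34)^{n+1}$ on $I_{n+1}$. Clearly $I_{n+1}\subset I_n$.

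By completeness, the join of the lower endpoints $x_n\land z_n'$ belongs to $\FFF$, and it lies in every $I_n$. So $f$ vanishes there, contrary to \eqref{eq:positive}.
\end{proof}

The second lemma is the product test, in a form obtained by the method of \cite{sw}.

\begin{lemma}\label{lem:test}
Let $\KK=\KK_1\otimes\cdots\otimes\KK_n$ be a tensor product of non-zero Hilbert spaces. Let $S_j$ flip the two copies of $\KK_j$ in $\KK\otimes\KK$, and put $\Pi:=\prod_j\frac12(\one+S_j)$. For $\eta\in\KK$ let $m(\eta)$ be the supremum of $|\langle\xi,\eta\rangle|$ over the unit vectors $\xi=\xi_1\otimes\cdots\otimes\xi_n$. Then
\[
2\|\Pi(\eta\otimes\eta)\|^2\leq\|\eta\|^4+m(\eta)^2\|\eta\|^2.
\]
\end{lemma}
\begin{proof}
For $n=1$ there is equality. For $n>1$ take a Schmidt decomposition $\eta=\sum_ia_i\otimes\eta_i$, with the $a_i\in\KK_1$ orthonormal and the $\eta_i\in\KK_2\otimes\cdots\otimes\KK_n$ orthogonal. Note that $m(\eta_i)\leq m(\eta)$. Let $\Pi'$ be the projection built from the slots $2,\ldots,n$. After reordering the slots, $\Pi(\eta\otimes\eta)$ is the orthogonal sum
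\[
\sum_i(a_i\otimes a_i)\otimes\Pi'(\eta_i\otimes\eta_i)+\sum_{i<j}\frac{a_i\otimes a_j+a_j\otimes a_i}{2}\otimes\Pi'(\eta_i\otimes\eta_j+\eta_j\otimes\eta_i).
\]
Use the induction hypothesis in the first sum and $\|\Pi'\|\leq1$ in the second:
\[
2\|\Pi(\eta\otimes\eta)\|^2\leq\sum_i\big(\|\eta_i\|^4+m(\eta)^2\|\eta_i\|^2\big)+2\sum_{i<j}\|\eta_i\|^2\|\eta_j\|^2=\|\eta\|^4+m(\eta)^2\|\eta\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unit}]
Call $x\in\FFF$ \emph{good} if some non-zero vector splits at every $y\in\FFF$ with $y\subset x$. We must show that $1$ is good. Atoms are good, and so is everything below a good element.

A vector witnessing that $x$ is good has the form $\xi_x\otimes\eta$ with $\xi_x\in\HH_x$. For $y\subset x$ the flip $S_y$ acts only on the copies of $\HH_x$, so $\eta$ may be replaced by any non-zero vector. Let $x$ and $w$ be disjoint and good. Since $S_y=S_{y\land x}S_{y\land w}$ for $y\subset x\lor w$, any non-zero $\xi_x\otimes\xi_w\otimes\eta$ witnesses that $x\lor w$ is good. The good elements therefore form an ideal.

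Suppose that $1$ is not good. Then some ultrafilter $Z$ of $\FFF$ contains no good element. Its intersection $u\in\FFF$ satisfies $u\subset y$ or $u\subset y'$ for every $y\in\FFF$. If $u\neq0$, then $u$ is an atom and $u'\notin Z$, so the good element $u$ belongs to $Z$. Hence $u=0$. Let $z\in Z$ be given by Lemma~\ref{lem:small}. We reach a contradiction by showing that $z$ is good.

Let $P$ run through the directed set of partitions in which every cell either lies in $z$ or equals $z'$. Every join $y$ of cells of $P$ has $y\subset z$ or $y'\subset z$, so $f(y)>\frac23$ by \eqref{eq:positive}. The projection $\Pi$ of Lemma~\ref{lem:test} for $\HH=\bigotimes_{p\in P}\HH_p$ is the average of these $S_y$. Thus $\|\Pi(\psi\otimes\psi)\|^2>\frac23$, and the lemma gives $m(\psi)^2>\frac13$. So there is an elementary tensor $\xi_P\in\bigotimes_{p\in P}\HH_p$ of norm one with $|\langle\xi_P,\psi\rangle|\geq\frac12$.

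Along a subnet, $\xi_P$ converges weakly to some $\xi$, and $\xi\neq0$ because $|\langle\xi,\psi\rangle|\geq\frac12$. The bounded net $\xi_P\otimes\xi_P$ then converges weakly to $\xi\otimes\xi$, as one sees by testing against elementary tensors. Each $y\subset z$ is a join of cells of all sufficiently fine $P$, and for these $P$ the flip $S_y$ fixes $\xi_P\otimes\xi_P$. Hence $S_y$ fixes $\xi\otimes\xi$, and $z$ is good.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\FFF$ be a complete type I factorization of a Hilbert space $\HH$, separable or not. Then its factorizable vectors are total. Moreover, for each factorizable vector $\omega$, the factorizable vectors $\xi$ with $\langle\omega,\xi\rangle=1$ are already total.
\end{theorem}
\begin{proof}
A factorizable $\omega$ exists by Proposition~\ref{prop:unit}. For any such $\omega$, the unital factorization $(\FFF,\omega/\|\omega\|)$ satisfies (B). By Propositions~\ref{prop:BZ}, \ref{prop:ZC} and~\ref{prop:CE} it satisfies (E).
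\end{proof}

\begin{corollary}\label{cor:fock}
A type I factorization $\FFF$ of a separable Hilbert space is complete iff it is unitarily equivalent to a Fock factorization. The latter is continuous if $\FFF$ is atomless, and discrete if $\FFF$ is atomic.
\end{corollary}
\begin{proof}
Fock factorizations are complete. Conversely, a complete $\FFF$ has a factorizable unit vector and satisfies (C), so Proposition~\ref{prop:CD} applies. The last sentence holds because $\FFF$ is then isomorphic to the measure algebra of $\nu$.
\end{proof}

\end{document}
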